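# Spin-glass order in low-density parity-check codes with arbitrarily weak linear confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Hamiltonians of classical and quantum low-density parity-check (LDPC) codes with linear confinement, where the energy of a small error is at least $\gamma$ times its reduced weight. Spin-glass order in such models has been proved when $\gamma$ is sufficiently large and the checks are independent, and is expected to be much more general. We prove it for every $\gamma>0$, for all stabilizer codes with positive rate and a subextensive number of relations among the checks, and we find the leading low-temperature behavior of the configurational entropy. For an arbitrary number of relations, we decompose the low-temperature Gibbs state into extremal long-lived components and give a necessary and sufficient condition for shattering. The largest weight of a component is determined by a free energy difference which is monotone in temperature, and which is bounded on both sides by the expected number of independent non-removable excitations on a random set of checks. As applications, an explicit family of asymptotically good quantum codes has topological quantum spin glass order, while locally testable codes have no spin-glass order at low temperatures.

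## I. Introduction

A system can fail to equilibrate even when its free energy is analytic at every temperature. Familiar examples are diluted $p$-spin ferromagnets, for which the cavity method predicts that the low-temperature Gibbs measure breaks into exponentially many long-lived components [1–3]. Such ferromagnets are Hamiltonians of classical LDPC codes. Quantum LDPC codes can likewise store information at non-zero temperature without a thermodynamic transition [4]. The mechanism is *linear confinement*: up to a diverging scale, the energy of an error grows linearly with its size.

Confinement protects the ground states, but spin-glass order is a statement about typical thermal states. It requires that no component carry more than an exponentially small part of the weight (*shattering*), and that typical components contain only states of extensive energy (*incongruence*). Placke, Rakovszky, Breuckmann, and Khemani [5] introduced a quantum version of this phase, the topological quantum spin glass (TQSG). They proved TQSG order for CSS codes with positive rate, no relations among the checks, and confinement coefficient above a threshold, $\gamma>\gamma^*$. For example, $\gamma^*\approx3$ at rate $1/15$. A classical theorem with similar hypotheses is given in Ref. [6].

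Both papers expect the phase to be much more general. Both also point out that, for important families of codes, the provable bounds on $\gamma$ and on the number of relations are too weak for their theorems. Related recent work includes a numerical study of the landscape [7] and a stability theorem for the thermal phase of sound codes [8].

In this work we remove the threshold $\gamma^*$ and determine the role of the relations. We compare two partition functions: the full one, and one restricted to excitations that can be removed by small errors. Their logarithmic ratio $\Delta$ turns out to determine the weight of the heaviest component. A free energy difference of this kind, for Ising models with and without a sum over homologically non-trivial defects, was introduced in Ref. [9], and its monotonicity in temperature was proved in Ref. [10]. In our setting the removable excitations do not form a group, so those results do not apply directly. We show that they do form a group on every sufficiently dilute set of checks, and we use a random-cluster representation to reduce the problem to such sets. Positive rate then forces $\Delta$ to be extensive when there are few relations, however small $\gamma$ is.

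Section II fixes the notations. In Sec. III we construct the components, compute their weights, and give the applications. Section IV contains a summary and open questions. The proofs are in the Appendices.

## II. Notations and background

Let $g_1,\dots,g_m$ be commuting Pauli operators (*checks*) on $n$ qubits. We assume that none is proportional to the identity, and that their common $+1$ eigenspace has dimension $2^k$. The Hamiltonian is
$$H=\sum_{a=1}^m\frac{1-g_a}{2}.$$
Each check acts on at most $w\ge2$ qubits, and each qubit enters at most $w$ checks, so that $m\le wn$. The number of independent relations (*redundancies*) among the checks is $n_R=m-(n-k)$.

An *error* $x$ is a Pauli operator modulo phase; errors form the additive group $\mathbb F_2^{2n}$. The weight $|x|$ is the number of qubits in the support. The checks span a subspace $\mathcal G$, and the *reduced weight* is $\|x\|=\min_{g\in\mathcal G}|x+g|$. An error is *reduced* if $|x|=\|x\|$.

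The *syndrome* $\sigma(x)\in\mathbb F_2^m$ is the set of checks that anticommute with $x$. We identify binary vectors with their supports. The syndromes form a linear space $\mathcal S$ of codimension $n_R$ in $\mathbb F_2^m$, and $\dim(\ker\sigma/\mathcal G)=2k$.

We assume linear confinement,
$$|\sigma(x)|\ge\gamma\|x\|\quad\text{whenever}\quad\|x\|\le2\ell. \tag{1}$$
Here $\ell=\ell(n)$ is an integer with $\ell/\ln n\to\infty$, and $\gamma>0$ is fixed. Without loss of generality $\gamma\le1$. In particular, an error of weight at most $2\ell$ with zero syndrome belongs to $\mathcal G$. For CSS codes, Eq. (1) follows from the same condition for $X$ and $Z$ errors separately, which is the form used in Ref. [5].

Let $\Pi_s$ project onto the eigenspace $\mathcal H_s$ with syndrome $s$. For $B\subseteq\mathcal S$, let $\mathcal H_B$ and $\Pi_B$ be the corresponding sums over $s\in B$. At temperature $T=1/\beta$ the Gibbs state is
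$$\rho=2^{-k}\sum_{s\in\mathcal S}\mu(s)\Pi_s,\qquad \mu(s)=\frac{\lambda^{|s|}}{Z},\qquad\lambda=e^{-\beta}. \tag{2}$$
We write $p=\lambda/(1+\lambda)$, and $h$ for the binary entropy function in natural units. By $\nu_q$ we denote the law of a random set which contains each check independently with probability $q$. The corresponding expectation is $\mathbb E_q$.

The *boundary* $\partial B$ of $B\subseteq\mathcal S$ consists of the syndromes $s+\sigma(x)\notin B$ with $s\in B$ and $|x|\le\ell$. The *bottleneck ratio* of $B$ is $\mu(\partial B)/\mu(B)$. Following Refs. [5, 6], we say that a sequence of codes has *spin-glass order* if all but a vanishing part of the weight is carried by disjoint sets $V\subseteq\mathcal S$ such that, for some $c>0$:

1. their bottleneck ratios tend to zero;
2. $\mu(V)\le e^{-cn}$ (shattering);
3. every $s\in V$ has energy $|s|\ge cn$ (incongruence).

Since we work with syndromes, shattering here is in addition to the ground-state degeneracy $2^k$. TQSG order also requires that each $\mathcal H_V$ store $k\propto n$ qubits for a diverging time and contain no short-range entangled state.

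Throughout, we use the constants
$$\lambda_0=\tfrac12\,(4ew^22^w)^{-8/\gamma},\qquad T_0=1/\ln(1/\lambda_0),\qquad\epsilon=n2^{-\ell}. \tag{3}$$
We have not optimized $T_0$. Notice that $\epsilon$ decays faster than any power of $n$. In all statements below, Eq. (1) holds, $0<T\le T_0$ is fixed, and $n$ is so large that $\epsilon\le1/2$ and $2\ell\ge1+w/\gamma$.

## III. Results

### A. Valleys and their stability

Call two qubits adjacent if they enter a common check. An error is *connected* if its support is connected. For a set of qubits $Q$, let $N(Q)$ be the set of checks acting on $Q$.

**Definition 1.** A set of checks $A$ is *$i$-dilute* if $|A\cap N(Q)|<i\gamma|Q|/8$ for every connected $Q$ with $|Q|\ge\ell$.

Subsets of an $i$-dilute set are $i$-dilute. The union of an $i$-dilute set and a $j$-dilute set is $(i+j)$-dilute.

**Definition 2.** A non-zero syndrome is *elementary* if it equals $\sigma(y)$ for a connected reduced error $y$ with $|y|<\ell$. A syndrome is *local* if it is a disjoint union of elementary syndromes; the empty union is allowed.

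For a set of checks $A$, let $\mathcal S_A$ be the space of syndromes contained in $A$, and $\mathcal L_A\subseteq\mathcal S_A$ the subset of local syndromes. Let $\mathcal F_A\subseteq\mathbb F_2^{2n}/\mathcal G$ be the span of the classes of errors $x$ with $\|x\|\le2\ell$ and $\sigma(x)\subseteq A$. Everything below rests on the following Lemma, proved in Appendix A.

**Lemma 1.** *If $A$ is $4$-dilute, then $\sigma$ maps $\mathcal F_A$ bijectively onto $\mathcal L_A$. In particular, $\mathcal L_A$ is a linear space.*

Call two $1$-dilute syndromes equivalent if their sum is local. This relation is transitive, by Lemma 1 applied to the union of three syndromes. We call its classes *valleys*. The valley $V_0$ of the zero syndrome contains the ground states.

**Theorem 2.** *There is a collection of valleys, called regular, with total weight at least $1-3\sqrt\epsilon$, such that the following statements hold.*

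*(a) Each regular valley $V$ has bottleneck ratio at most $\sqrt\epsilon$.*

*(b) If $V$ is regular, $B\subset V$, and $0<\mu(B)\le\mu(V)/2$, then the bottleneck ratio of $B$ is at least $1/(4m)$.*

*(c) For every valley there is a factorization $\mathcal H_V\cong\mathbb C^{2^k}\otimes\mathbb C^V$ in which $\Pi_s=1\otimes|s\rangle\langle s|$, and $\Pi_VP\Pi_V$ acts trivially on the first factor for every Pauli operator $P$ of weight at most $2\ell$.*

*(d) Let $\mathcal M$ be a channel with $\mathcal M(\rho)=\rho$, whose Kraus operators are linear combinations of Pauli operators of weight at most $\ell$. Let $V$ be regular, and put $\tau_V=\sum_{s\in V}\mu(s)|s\rangle\langle s|/\mu(V)$. Then, for every $k$-qubit state $\omega$ and every $t\in\mathbb N$,*
$$\|\mathcal M^t(\omega\otimes\tau_V)-\omega\otimes\tau_V\|_1\le3t\,\epsilon^{1/4}.$$

*(e) If $k\ge1$, no state in any $\mathcal H_V$ can be prepared from a product state by a circuit of two-qubit gates of depth at most $\log_2(2\ell)$, even with ancillas.*

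**Remarks.** 2-1. No assumption is made about the rate or the redundancies. Versions of (a), (c), (d), and (e) appear in Refs. [4, 5, 11]. We include proofs in Appendix C because our decomposition is different.

2-2. Part (b) is an extremality statement. A regular valley does not contain two disjoint sets of syndromes with bottleneck ratios below $1/(4m)$.

2-3. For a classical code, allow only bit-flip errors and set $\mathcal G=0$. Then $\dim\ker\sigma=k$. Parts (c)–(e) are replaced by the statement that the configurations with syndromes in $V$ form $2^k$ translates of one set, at mutual Hamming distances greater than $2\ell$. Parts (a) and (b), and all subsequent results on weights and entropies, hold with the same proofs.

### B. Weights of the valleys

For a set of checks $A$, define
$$r(A)=\dim\mathcal S_A,\qquad f(A)=\max\{\dim\mathcal L_B:\ B\subseteq A,\ B\text{ is $4$-dilute}\},$$
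and put $\kappa(A)=r(A)-f(A)$. For a $4$-dilute set we have
$$\kappa(A)=\dim(\mathcal S_A/\mathcal L_A).$$
This is the number of independent excitations on $A$, modulo those removable by small errors. We define the free energy difference
$$\Delta(T)=\ln\mathbb E_\lambda2^{r(A)}-\ln\mathbb E_\lambda2^{f(A)}. \tag{4}$$
The first term equals $\ln Z$.

**Theorem 3.** *(a) Up to a factor which tends to one, the ground valley is the heaviest:*
$$(1-\epsilon)\,e^{-\Delta}\le\mu(V_0)\le\max_V\mu(V)\le\frac{e^{-\Delta}}{1-\epsilon}. \tag{5}$$

*(b) $\Delta(T)$ is non-decreasing in $T$, and*
$$\mathbb E_\lambda\,\kappa(A)\le\frac{\Delta}{\ln2}\le\mathbb E_{2\lambda}\,\kappa(A). \tag{6}$$

*(c) If $\Delta\ge cn$ with $c>0$, there is an $\alpha=\alpha(c,w)>0$ such that the valleys containing a syndrome of energy at most $\alpha n$ have total weight at most $2e^{-cn/2}$.*

**Remarks.** 3-1. The valleys therefore exhibit spin-glass order if and only if $\liminf\Delta/n>0$. For this decomposition, shattering implies incongruence.

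3-2. By (b), the temperatures in $(0,T_0]$ at which this happens form an interval with right endpoint $T_0$, unless there are none. By Eq. (6), the interval is all of $(0,T_0]$ if and only if $\liminf\mathbb E_q\kappa/n>0$ for every sufficiently small $q>0$. This condition involves only independent sampling and linear algebra.

### C. Codes with few redundancies

Call a check $a$ *removable* if $\{a\}$ is an elementary syndrome, and *trapped* otherwise. Let $u$ be the number of trapped checks. The configurational entropy of Ref. [5] is, for our decomposition,
$$S_{\rm conf}=k\ln2+\Sigma,\qquad\Sigma=-\sum_V\mu(V)\ln\mu(V).$$

**Theorem 4.** *(a) The number of trapped checks satisfies $u\ge k/w$.*

*(b) For any number of redundancies,*
$$\frac{\lambda n}{4}\min\Big(1,\frac un\Big)^2-n_R\ln2-2\epsilon\ \le\ \Delta\ \le\ u\ln(1+\lambda)+4\epsilon. \tag{7}$$

*(c) If $n_R=o(n)$, then*
$$u\,h(p)-\frac{\lambda}{\lambda_0}\,n-o(n)\ \le\ \Sigma\ \le\ u\,h(p)+\ln2. \tag{8}$$

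Together, Theorems 2–4 give the main result.

**Corollary 5.** *Consider a sequence of stabilizer LDPC codes with $k\ge Rn$ for some $R>0$, which satisfies Eq. (1) with any $\gamma>0$. If $n_R=o(n)$, the sequence has TQSG order at every temperature $0<T\le T_0$. More generally, it has TQSG order at a given $T\le T_0$ whenever*
$$n_R\le\frac{R^2\lambda}{8w^2}\,n.$$
*In both cases $\Delta\ge R^2\lambda n/(8w^2)$ for large $n$, and $\Sigma\ge(1-\epsilon)(\Delta-2\epsilon)$. Classical codes have spin-glass order under the same hypotheses.*

*Proof.* Theorem 4(a) and Eq. (7) give
$$\Delta\ge\frac{R^2\lambda n}{4w^2}-n_R\ln2-2\epsilon,$$
which implies the stated bound on $\Delta$. Equation (5) then gives shattering. It also gives the bound on $\Sigma$, since the valleys have total weight at least $1-\epsilon$ (Appendix B). Theorem 3(c) gives incongruence, and Theorem 2 gives the remaining properties. ∎

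**Remarks.** 5-1. When $n_R=o(n)$, Eq. (7) shows that the valleys shatter if and only if $\liminf u/n>0$. Positive rate is only a convenient sufficient condition for this.

5-2. Suppose that $n_R=o(n)$, $k/n\to R$, and $u/n\to\upsilon$. Since $h(p)=\beta e^{-\beta}+O(e^{-\beta})$, Eq. (8) gives
$$S_{\rm conf}/n=R\ln2+\upsilon\,\beta e^{-\beta}+O(e^{-\beta})$$
as $T\to0$, with the limit $n\to\infty$ taken first. The leading temperature dependence does not involve $\gamma$.

5-3. Ref. [12] constructs an explicit family of asymptotically good CSS LDPC codes whose two check matrices have full row rank, and which satisfy Eq. (1) with $\ell\propto n$. By Corollary 5, these codes are TQSGs, with lifetimes exponential in $n$. No estimate of their confinement coefficient is needed.

### D. Codes with many redundancies

An extensive number of redundancies is compatible with either behavior.

**Statement 6.** *(a) Suppose that, for fixed $b$ and $c>0$, there are at least $cn$ pairwise disjoint non-local syndromes of weight at most $b$. Then there is spin-glass order at every $0<T\le T_0$.*

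*(b) Suppose that the code is locally testable, in the sense that every $s\in\mathcal S$ is the syndrome of an error of weight at most $|s|/\gamma$. Then $V_0$ is the only valley, and $\mu(V_0)\ge1-\epsilon$.*

**Remarks.** 6-1. Part (b) shows that some hypothesis on redundancies is necessary in Corollary 5. Indeed, there are classical locally testable LDPC codes with positive rate and linear distance [13, 14]. For errors of weight below half the distance, local testability implies Eq. (1). Thus, positive rate and linear confinement alone do not imply spin-glass order.

6-2. Part (a) shows that local redundancies are harmless. Take a positive-rate code with $n_R=0$. Add products of boundedly many checks, using each old check a bounded number of times. Each trapped check $a$ then extends to a syndrome of bounded weight, and a positive fraction of these syndromes can be chosen pairwise disjoint. They are non-local. Otherwise their elementary pieces would restrict to disjoint non-empty subsets of $\{a\}$, and $a$ would be removable.

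## IV. Discussion

### A. Summary of the results

For every LDPC code with linear confinement, we decomposed the low-temperature Gibbs state into extremal long-lived valleys. The heaviest valley has weight $(1+o(1))e^{-\Delta}$, with $\Delta$ defined in Eq. (4). Shattering and incongruence therefore reduce to the question of whether $\Delta$ is extensive.

We showed that $\Delta$ is extensive for all positive-rate codes with $o(n)$ redundancies. This removes the strong-confinement hypothesis of Refs. [5, 6]. It also extends their conclusions to non-CSS codes and, in a window of temperatures, to codes with a small positive density of redundancies.

### B. Open questions

**1.** For the good quantum codes of Refs. [14, 15], linear confinement is known but the available bounds on $n_R$ are weak [5]. Theorems 2 and 3 apply to these codes, but we have not decided whether they shatter. By Eq. (6), what remains is to determine whether $\mathbb E_q\kappa$ is extensive.

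**2.** Simulations in Refs. [5, 6] indicate two transitions, the loss of spin-glass order and, at a higher temperature, the loss of ground-state memory. Our results are restricted to $T\le T_0$ and do not locate these transitions.

**3.** Does shattering survive weak non-commuting perturbations of $H$? The random-cluster representation used here is not available in that case.

## Appendix A: Proof of Lemma 1

Splitting errors into connected clusters is a standard tool in threshold proofs [16, 17]. The point here is to control arbitrary sums of small errors.

Say that a class in $\mathbb F_2^{2n}/\mathcal G$ is *split* if it is represented by a sum $\sum_iy_i$, where the $y_i$ are connected and reduced, $|y_i|<\ell$, and the syndromes $\sigma(y_i)$ are non-empty pairwise disjoint subsets of $A$. The empty sum is allowed.

*Step 1. If $\|x\|\le2\ell$ and $\sigma(x)\subseteq A$, then the class of $x$ is split.*

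Choose a reduced representative, and let $y_i$ be its connected components. Each $y_i$ is reduced, since otherwise the total weight could be lowered. No check acts on two different components. Hence the $\sigma(y_i)$ are disjoint subsets of $\sigma(x)$.

By Eq. (1), $|\sigma(y_i)|\ge\gamma|y_i|>0$. Since $A$ is $4$-dilute, a connected set $Q$ with $|Q|\ge\ell$ satisfies $|A\cap N(Q)|<\gamma|Q|/2$. Therefore $|y_i|<\ell$.

*Step 2. Let $\sum_iy_i$ be split, and let $y$ be connected with $|y|<\ell$ and $\sigma(y)\subseteq A$. Then $y+\sum_iy_i$ is split.*

Let $I$ be the set of indices for which $\sigma(y_i)$ meets $\sigma(y)$, and put $M=\sum_{i\in I}|y_i|$. Let $Q$ be the union of the supports of $y$ and of the $y_i$ with $i\in I$. This set is connected, and
$$|Q|<\ell+M,\qquad|A\cap N(Q)|\ge\sum_{i\in I}|\sigma(y_i)|\ge\gamma M.$$
If $|Q|\ge2\ell$, then $M>\ell$, and diluteness gives
$$\gamma M<\gamma|Q|/2<\gamma(\ell+M)/2<\gamma M,$$
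which is impossible. Thus $z=y+\sum_{i\in I}y_i$ has weight less than $2\ell$.

The syndrome of $z$ lies in $A$ and is disjoint from $\sigma(y_i)$ for each $i\notin I$. By Step 1, $z$ is split into pieces whose syndromes lie in $\sigma(z)$. These pieces, together with the $y_i$ for $i\notin I$, give the required representation.

*Conclusion.* By Step 1, $\mathcal F_A$ is spanned by errors $y$ of the kind used in Step 2. By induction, every element of $\mathcal F_A$ is split. Its syndrome is therefore local, and vanishes only when the sum is empty. So $\sigma$ is an injection of $\mathcal F_A$ into $\mathcal L_A$. It is onto by the definition of local syndromes. ∎

## Appendix B: Counting bounds and the random-cluster representation

**(i) Dilute sets.** The adjacency graph has degrees at most $w^2$. By the standard bound on connected subgraphs, it has at most $n(ew^2)^j$ connected sets of size $j$. For each such set, $|N(Q)|\le wj$. A union bound gives, for $q\le2\lambda_0$,
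$$\nu_q(A\text{ is not $1$-dilute})\le n\sum_{j\ge\ell}\big(ew^22^wq^{\gamma/8}\big)^j\le n\sum_{j\ge\ell}4^{-j}\le\epsilon. \tag{B1}$$

**(ii) Elementary syndromes.** There are at most $n(3ew^2)^j$ connected errors of weight $j$. An elementary syndrome $t$ which comes from such an error has $|t|\ge\gamma j$.

Put $z_0=2\sqrt{\lambda_0}<1$. By Eq. (3), $3ew^2z_0^\gamma\le1/2$. For $0<z\le z_0$ and $|t|\ge2$ we have $z^{|t|}\le(z/z_0)^2z_0^{\gamma j}$. Summing over $j\ge1$ gives
$$\sum_{t\text{ elementary},\ |t|\ge2}z^{|t|}\le\frac{nz^2}{4\lambda_0}. \tag{B2}$$

**(iii) The coupling.** We use the analogue for a general linear code of the Edwards–Sokal coupling [18]. For the cycle space of a graph, this is the coupling of Ref. [19]. Define
$$\mathbb P(s,A)=Z^{-1}\,\nu_\lambda(A)\,\mathbf 1\{s\in\mathcal S_A\}. \tag{B3}$$
Since $\nu_\lambda(A\supseteq s)=\lambda^{|s|}$, the marginal of $s$ is $\mu$. The marginal of $A$ is
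$$\phi(A)=Z^{-1}\nu_\lambda(A)\,2^{r(A)},$$
so that $Z=\mathbb E_\lambda2^{r(A)}$. Given $A$, the syndrome is uniform in $\mathcal S_A$. Given $s$, the set $A$ is the union of $s$ and an independent sample from $\nu_\lambda$.

**(iv) Increments.** Adding one check to $A$ increases each of $r$, $f$, and $\kappa$ by $0$ or $1$. For $r$ this is clear.

For $f$, which is increasing by definition, take a set $B$ which attains $f(A\cup\{a\})$. The space $\mathcal L_{B\setminus\{a\}}$ is the kernel of the coordinate $a$ on $\mathcal L_B$. Hence $f(A\cup\{a\})\le f(A)+1$.

If equality holds, some element of $\mathcal L_B$ contains $a$, and so $r$ also increases by one. This proves the claim for $\kappa=r-f$.

**(v) Stochastic bounds.** Let $\phi_0$ be the probability measure proportional to $\nu_\lambda(A)2^{f(A)}$. By (iv), under either $\phi$ or $\phi_0$, the conditional probability that a check belongs to $A$, given all the others, is $\lambda$ or $2\lambda/(1+\lambda)$. Revealing the checks one at a time gives the stochastic inequalities
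$$\nu_\lambda\preceq\phi\preceq\nu_{2\lambda},\qquad\nu_\lambda\preceq\phi_0\preceq\nu_{2\lambda}. \tag{B4}$$

Since $s\subseteq A$, Eqs. (B1) and (B4) imply
$$\mu(s\text{ is not $1$-dilute})\le\epsilon. \tag{B5}$$
Also, given $A$, any particular check belongs to $s$ with probability at most $1/2$. Therefore
$$\mu(a\in s)\le\tfrac12\,\phi(a\in A)\le p. \tag{B6}$$

## Appendix C: Proof of Theorem 2

Suppose that two $1$-dilute syndromes differ by the syndrome of an error of weight at most $2\ell$. By Lemma 1 applied to their union, they lie in the same valley. It follows that the boundaries $\partial V$ of different valleys are disjoint and contain no $1$-dilute syndrome. By Eq. (B5),
$$\sum_V\mu(\partial V)\le\epsilon.$$

Let $V^+\supseteq V$ be the set of $2$-dilute syndromes $s'$ such that $s+s'$ is local for some $s\in V$. The union of one $2$-dilute set and two $1$-dilute sets is $4$-dilute. Lemma 1 therefore shows that the sets $V^+$ of different valleys are disjoint. No element of $V^+\setminus V$ is $1$-dilute, so
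$$\sum_V\mu(V^+\setminus V)\le\epsilon.$$

Call $V$ *regular* if $\mu(\partial V)\le\sqrt\epsilon\,\mu(V)$ and $\mu(V^+)\le2\mu(V)$. The valleys which violate these conditions have total weights at most $\sqrt\epsilon$ and $\epsilon$, respectively. Together with Eq. (B5), this proves the weight estimate and **(a)**.

**(b)** We use canonical paths with complementary encoding [20]. For every local syndrome, fix an ordered decomposition into elementary ones.

Take $s\in B$ and $s'\in V\setminus B$. Let $t_1,\dots,t_J$, with $J\le m$, be the decomposition of $s+s'$. Put
$$s_j=s+t_1+\dots+t_j,\qquad s_j'=s'+t_1+\dots+t_j.$$
Every check in $t_i$ belongs to exactly one of $s$ and $s'$. Hence $\mu(s_j)\mu(s'_j)=\mu(s)\mu(s')$. Moreover, $s'_j\subseteq s\cup s'$ and $s_j'+s'$ is local, so $s'_j\in V^+$.

Let $j$ be the first index with $s_j\notin B$. It exists because $s_J=s'$, and it satisfies $s_j\in\partial B$. The triple $(j,s_j,s'_j)$ determines the sum $s+s'=s_j+s_j'$, hence its decomposition, and hence the pair $(s,s')$. Summing over all pairs gives
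$$\mu(B)\,\mu(V\setminus B)\le m\,\mu(\partial B)\,\mu(V^+).$$
Now use $\mu(V\setminus B)\ge\mu(V)/2$ and $\mu(V^+)\le2\mu(V)$.

**(c)** Fix $s_0\in V$. For $s\in V$, let $P_s$ be a Pauli operator representing the unique class in $\mathcal F_{s_0\cup s}$ with syndrome $s_0+s$. The map $\psi\otimes|s\rangle\mapsto P_s\psi$ is a unitary from $\mathcal H_{s_0}\otimes\mathbb C^V$ onto $\mathcal H_V$.

Let $P$ have weight at most $2\ell$ and map $\mathcal H_s$ to $\mathcal H_{s'}$, with $s,s'\in V$. The class of $P_{s'}^\dagger PP_s$ belongs to $\mathcal F_{s_0\cup s\cup s'}$ and has zero syndrome. By Lemma 1 this class is zero. The operator is thus a product of checks, up to a phase, and acts on $\mathcal H_{s_0}$ as a scalar. This proves (c).

**(d)** By (c),
$$\Pi_V\,\mathcal M(\omega\otimes\tau_V)\,\Pi_V=\omega\otimes\tau',$$
where $\tau'$ does not depend on $\omega$. To estimate $\tau'$, take $\omega$ maximally mixed. Then $\mu(V)\,\omega\otimes\tau_V\le\rho$, and therefore
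$$\mu(V)\,\mathcal M(\omega\otimes\tau_V)\le\rho.$$
Compressing this inequality to $\mathcal H_V$ gives $\tau'\le\tau_V$. The state $\mathcal M(\omega\otimes\tau_V)$ is supported on $\mathcal H_V\oplus\mathcal H_{\partial V}$. Taking the trace of the same inequality over $\mathcal H_{\partial V}$ gives
$$1-\operatorname{Tr}\tau'\le\mu(\partial V)/\mu(V)\le\sqrt\epsilon.$$

The gentle operator lemma [21] states that $\|\eta-\Pi\eta\Pi\|_1\le2\sqrt{1-\operatorname{Tr}\Pi\eta}$ for any state $\eta$ and projector $\Pi$. Hence, for every $\omega$,
$$\|\mathcal M(\omega\otimes\tau_V)-\omega\otimes\tau_V\|_1\le2\epsilon^{1/4}+\epsilon^{1/2}\le3\epsilon^{1/4}.$$
The bound for $t$ steps follows from the triangle inequality and the contractivity of $\mathcal M$.

**(e)** This is the usual light-cone argument [22]. Suppose that $\Psi=U|0\cdots0\rangle$ has its system part in $\mathcal H_V$, where $U$ has depth $D$ and $2^D\le2\ell$. Up to a phase, $\Psi$ is the only unit vector on which all the projectors $U|0\rangle\langle0|_iU^\dagger$ have expectation one.

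Each of these projectors acts on at most $2\ell$ qubits. By (c), its expectation is unchanged when we apply a unitary $W$ to the factor $\mathbb C^{2^k}$. Thus $W\Psi\propto\Psi$ for every $W$. This is impossible for two anticommuting choices of $W$. ∎

## Appendix D: Proof of Theorem 3

**(a)** Work in the coupling (B3). Conditionally on any $s\in V$, the set $A$ is $2$-dilute with probability at least $1-\epsilon$, by Eq. (B1). For such a set, any two elements of $V\cap\mathcal S_A$ differ by an element of $\mathcal L_A$. Thus $|V\cap\mathcal S_A|\le2^{f(A)}$, and
$$(1-\epsilon)\,\mu(V)\le Z^{-1}\,\mathbb E_\lambda2^{f(A)}=e^{-\Delta}.$$

Conversely, if $A$ is $1$-dilute, then $\mathcal L_A\subseteq V_0$. Equations (B1) and (B4) give
$$\mu(V_0)\ge Z^{-1}\,\mathbb E_\lambda\big[2^{f(A)}\mathbf 1\{A\text{ is $1$-dilute}\}\big]=e^{-\Delta}\,\phi_0(A\text{ is $1$-dilute})\ge(1-\epsilon)e^{-\Delta}.$$

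**(b)** By definition,
$$e^{\Delta}=\mathbb E_{\phi_0}2^{\kappa},\qquad e^{-\Delta}=\mathbb E_\phi2^{-\kappa}.$$
Jensen's inequality gives $\mathbb E_{\phi_0}\kappa\le\Delta/\ln2\le\mathbb E_\phi\kappa$. Since $\kappa$ is increasing by Appendix B(iv), Eq. (6) follows from Eq. (B4).

To prove monotonicity, put $v=\lambda/(1-\lambda)$. Differentiating Eq. (4), we obtain
$$\frac{d\Delta}{d\ln v}=\mathbb E_\phi|A|-\frac{\mathbb E_\phi\big[|A|\,2^{-\kappa}\big]}{\mathbb E_\phi2^{-\kappa}}. \tag{D1}$$
We have $\mathcal S_A\cap\mathcal S_B=\mathcal S_{A\cap B}$ and $\mathcal S_A+\mathcal S_B\subseteq\mathcal S_{A\cup B}$. It follows that
$$\phi(A\cup B)\,\phi(A\cap B)\ge\phi(A)\,\phi(B).$$
Under this condition, the FKG inequality [23] says that an increasing function and a decreasing function have non-positive covariance. Applied to $|A|$ and $2^{-\kappa}$, it shows that Eq. (D1) is non-negative.

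**(c)** Choose $a\in(0,1/2)$ with $w\,h(a)\le c/2$, and put $\alpha=aw$. Since $m\le wn$, there are at most $e^{wn\,h(a)}\le e^{cn/2}$ syndromes of weight at most $\alpha n$. Each lies in at most one valley. By (a), each valley has weight at most $2e^{-cn}$. ∎

## Appendix E: Proof of Theorem 4

**(a)** For each removable check $a$, choose a reduced error $y_a$ with $\sigma(y_a)=\{a\}$ and $|y_a|<\ell$. By Eq. (1), $|y_a|\le1/\gamma$. Let $Y$ be the span of these errors in $\mathbb F_2^{2n}/\mathcal G$. Their syndromes are linearly independent, so $Y$ meets $\ker\sigma/\mathcal G$ trivially.

Let $x$ be a single-qubit error on a qubit which enters no trapped check. The error $x+\sum_{a\in\sigma(x)}y_a$ has zero syndrome and weight at most $1+w/\gamma\le2\ell$. It therefore lies in $\mathcal G$, and the class of $x$ belongs to $Y$.

At most $wu$ qubits enter trapped checks, so $Y$ has codimension at most $2wu$. Consequently,
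$$2k=\dim(\ker\sigma/\mathcal G)\le2wu.$$
In the classical case, both factors of two are absent.

**(b)** From $|A|-n_R\le r(A)\le|A|$ we obtain
$$2^{-n_R}(1+\lambda)^m\le Z\le(1+\lambda)^m. \tag{E1}$$

Every element of $V_0$ is a disjoint union of elementary syndromes, and exactly $m-u$ elementary syndromes have weight one. Equation (B2), with $z=\lambda$, gives
$$Z\mu(V_0)\le\prod_{t\text{ elementary}}(1+\lambda^{|t|})\le(1+\lambda)^{m-u}\exp\Big(\frac{n\lambda^2}{4\lambda_0}\Big).$$
Combining this with Eqs. (5) and (E1), and using $-\ln(1-\epsilon)\le2\epsilon$, we find
$$\Delta\ge u\ln(1+\lambda)-\frac{n\lambda^2}{4\lambda_0}-n_R\ln2-2\epsilon. \tag{E2}$$

Put $\theta=\min(1,u/n)$. If $\theta=0$, the lower bound in Eq. (7) follows from $\Delta\ge0$. Otherwise, apply Eq. (E2) at the lower temperature where $\lambda$ is replaced by $\theta\lambda$. There the first term is at least $\theta^2\lambda n/2$, and the second has magnitude at most $\theta^2\lambda n/4$. The monotonicity of $\Delta$ now gives the lower bound in Eq. (7).

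For the upper bound, notice that every $1$-dilute set of removable checks belongs to $V_0$. By Eq. (B1) with $q=p$,
$$Z\mu(V_0)\ge(1-\epsilon)(1+\lambda)^{m-u}.$$
Equations (5) and (E1) then give $e^{-\Delta}\ge(1-\epsilon)^2(1+\lambda)^{-u}$.

**(c)** Two $1$-dilute syndromes which agree on the trapped checks lie in the same valley. The valley of $s$ is thus determined by $u$ bits of $s$, together with one bit which says whether $s$ is $1$-dilute. By Eq. (B6), each of the $u$ bits has entropy at most $h(p)$. This proves the upper bound.

For the lower bound, let $V(s)$ be the valley of a $1$-dilute syndrome $s$, and put $X_t(s)=\mu(s+t)/\mu(s)$. Energy changes on disjoint sets of checks add, so
$$\frac{\mu(V(s))}{\mu(s)}\le\prod_{t\text{ elementary}}\big(1+X_t(s)\big).$$
Take logarithms and average over the $1$-dilute syndromes. The remaining syndromes contribute at most $\epsilon m(\beta+\ln2)=o(1)$ to the Shannon entropy $S(\mu)$. Therefore
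$$\Sigma\ge S(\mu)-\sum_{t\text{ elementary}}\mathbb E_\mu\ln(1+X_t)-o(1). \tag{E3}$$

If $t=\{a\}$, then $\{a\}\in\mathcal S$, and $a$ belongs to $s$ with probability exactly $p$. The corresponding term equals $h(p)$. There are $m-u$ such terms.

If $|t|\ge2$, we use $\ln(1+X)\le\sqrt X$ and
$$\mathbb E_\mu\sqrt{X_t}=\frac{\lambda^{|t|/2}}{Z}\sum_{s\in\mathcal S}\lambda^{|s\setminus t|}=\frac{\lambda^{|t|/2}}{Z}\,\mathbb E_\lambda2^{r(A\cup t)}\le(2\sqrt\lambda)^{|t|}.$$
By Eq. (B2), these terms sum to at most $n\lambda/\lambda_0$.

It remains to estimate $S(\mu)=\ln Z+\beta\,\mathbb E_\mu|s|$. By Eq. (E1), the relative entropy of $\mu$ with respect to $\nu_p$ is
$$\ln\big[(1+\lambda)^m/Z\big]\le n_R\ln2.$$
Relative entropy with respect to a product measure is superadditive over the coordinates. Pinsker's inequality and the Cauchy–Schwarz inequality thus give
$$\big|\mathbb E_\mu|s|-mp\big|\le\sqrt{mn_R}=o(n).$$
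Since $h(p)=\ln(1+\lambda)+\beta p$, we obtain $S(\mu)\ge m\,h(p)-o(n)$. Substituting these estimates in Eq. (E3) proves the lower bound. ∎

## Appendix F: Proof of Statement 6

**(a)** Denote the given syndromes by $s_i$, and let $Q_i$ be the set of qubits on which the checks in $s_i$ act. Put $D=\lceil b/\gamma\rceil$. The $s_i$ are disjoint and all degrees are bounded, so each $Q_i$ is within distance $2D$ of boundedly many others. Greedy selection gives a subfamily of at least $c'n$ syndromes, with $c'>0$, whose sets $Q_i$ are at mutual distances greater than $2D$. From now on we use only this subfamily.

Let $t=\sigma(y)$ be an elementary syndrome contained in $\bigcup_is_i$, and suppose that it meets $J\ge2$ of the $s_i$. For each of them, the connected support of $y$ contains qubits at distances $0,1,\dots,D$ from $Q_i$. All these qubits are distinct. Hence
$$\gamma|y|\ge\gamma J(D+1)>Jb\ge|t|,$$
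contrary to Eq. (1). So every such $t$ lies within a single $s_i$.

It follows that no non-empty sum of the $s_i$ is local, since otherwise each summand would be local. For a $4$-dilute set $A$, the $s_i$ contained in $A$ are therefore independent modulo $\mathcal L_A$. By Eq. (B1),
$$\mathbb E_\lambda\kappa\ge c'n\lambda^b-m\epsilon.$$
Now apply Theorems 2(a) and 3.

**(b)** Let $s$ be $1$-dilute, and take an error of minimum weight with syndrome $s$. Each connected component $y$ has minimum weight among the errors with syndrome $\sigma(y)$. In particular, it is reduced, and $|\sigma(y)|\ge\gamma|y|$ by local testability.

The syndromes of the components are disjoint subsets of $s$. Diluteness then forces $|y|<\ell$ for every component, so $s$ is local and belongs to $V_0$. The bound on $\mu(V_0)$ follows from Eq. (B5). ∎
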